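\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{center}
{\Large\bf Cosmic Neutrinos and a New Bound on} \\
\vspace*{4mm}
{\Large\bf Lorentz Invariance Violation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{3mm}

{\small Lorentz Invariance Violation (LIV) could make light slower, by a
fraction $\kappa$, than the Maximal Attainable Velocity shared by the
fermions. Cosmic rays and their air showers currently give
$\kappa < 3 \cdot 10^{-20}$. This limit is set by the mass threshold for
vacuum \v Cerenkov radiation of charged particles.

We consider instead the process $\nu \to \nu + \gamma$, which has
practically no threshold. Its amplitude involves a second LIV parameter,
which mixes the photon with the $Z$ boson. We show that no value of this
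parameter can switch the radiation off for a neutrino mass eigenstate. At
leading order the rate exceeds $(88/945 \pi^{4}) \, \alpha G_{F}^{2}
\kappa^{3} E^{5}$ in the relevant regime.

We apply this to the event KM3-230213A, with the energy (220 PeV), path
length (1 Mpc) and survival criterion used by the KM3NeT Collaboration.
The result is $\kappa < 5.1 \cdot 10^{-22}$, an improvement by a factor of
about 60. If the LIV resides in the hypercharge field, we obtain
$\kappa < 1.7 \cdot 10^{-23}$. Neither bound refers to the composition of
cosmic rays or to a hadronic model. We tabulate the dependence on energy
and distance, and we derive a two-sided bound on the mixing parameter.

An Appendix treats the interplay of radiation and neutrino oscillation.}

\vspace*{6mm}

\noindent
{\bf Preface :} \ This work sharpens the \v Cerenkov bounds on Maximal
Attainable Velocities presented in Ref.\ \cite{Biet}. All calculations are
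analytic, and all observational input is taken from the literature. We set
$\hbar = 1$, and the limiting speed of the fermions is 1.

\tableofcontents

\section{Cosmic rays and the speed of light}

\subsection{Status of the vacuum \v Cerenkov bounds}

In the framework of Coleman and Glashow \cite{ColGla}, which is part of the
Standard Model Extension \cite{ColKos}, each particle type has its own
{\em Maximal Attainable Velocity} (MAV). The most studied case assigns the
same MAV to all fermions, and a different one to the photon,
\be \label{kappadef}
c_{\rm fermion} = 1 \ , \qquad c_{\gamma} = 1 - \kappa \ .
\ee
It is known as isotropic modified Maxwell theory, and $\kappa$ is also
written as $\tilde \kappa_{\rm tr}$. For $\kappa > 0$, a charged particle of
mass $m$ radiates in vacuum once its energy exceeds $m/\sqrt{2\kappa}$.
Its arrival with energy $E$ therefore implies $\kappa < m^{2}/(2E^{2})$.

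On this basis Ref.\ \cite{Biet} quoted the bounds $10^{-13}$ for electrons
and $5 \cdot 10^{-23}$ for protons. The second number assumes that the
primaries at $10^{20}~{\rm eV}$ are protons, as does the parton analysis
of Ref.\ \cite{GaMo}. Later data point to heavier nuclei at the top of the
spectrum \cite{Auger}. Allowing for iron, Klinkhamer and Schreck obtained
$\kappa < 6 \cdot 10^{-20}$ \cite{KliSch}. Duenkel, Niechciol and Risse
then used the secondary particles in air showers to establish the present
standard \cite{DNR21,DNR23},
\be \label{status}
- 6 \cdot 10^{-21} < \kappa < 3 \cdot 10^{-20} \qquad (98 \, \% ~{\rm C.L.}) \ .
\ee
Electrons of $2.3~{\rm PeV}$, inferred from the $\gamma$-rays of the Crab
Nebula \cite{Crab}, lead to about the same upper bound. With a model for
the Crab flare of 2010, Ref.\ \cite{Stecker} arrived at
$5 \cdot 10^{-21}$.\footnote{Clock comparisons constrain {\em anisotropic}
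LIV in nuclei at the level $10^{-28} \dots 10^{-29}$ \cite{clocks}. If one
adopts a nuclear model, and assumes that we move through the preferred
frame with speed $10^{-3}$, this translates into $10^{-22} \dots 10^{-23}$
for the MAV difference of nucleons and photons. The bounds discussed here
require no such motion, and ours refers to leptons.}

\subsection{The neutrino as a radiator}

In February 2023 the KM3NeT detector recorded a muon of about
$120~{\rm PeV}$, with a $90 \, \%$ interval of $(35 \dots 380)~{\rm PeV}$
\cite{KM3}. For the parent neutrino of this event, named KM3-230213A, the
Collaboration estimates
\be
E = 220^{+570}_{-110}~{\rm PeV} \ ,
\ee
and the $90 \, \%$ interval starts at $72~{\rm PeV}$. A galactic origin is
disfavoured \cite{KM3gal}.

This event has been used to constrain $c_{\nu} - c_{e}$ \cite{KM3LIV} by
means of the Cohen-Glashow process $\nu \to \nu + e^{+} + e^{-}$
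\cite{CohGla}. In the setting (\ref{kappadef}) that process is forbidden,
so those results do not restrict $\kappa$. On the other hand,
\be \label{process}
\nu \to \nu + \gamma
\ee
is allowed for $\kappa > 0$.

The process itself is not new. Jacobson, Liberati and Mattingly pointed out
that it proceeds through the neutrino charge radius \cite{JLM}, see also
Refs.\ \cite{Matt}. For superluminal neutrinos it is subleading to pair
emission \cite{CohGla}. It has been computed in media and in magnetic fields
\cite{medium}. The crossed process $\gamma \to \nu + \bar \nu$, which
requires $\kappa < 0$, was studied in Refs.\ \cite{ColGla,Kep} and does not
improve the range (\ref{status}). Photon-$Z$ mixing by CPT odd terms was
discussed in Ref.\ \cite{CNP}.

We are not aware of an earlier bound on $\kappa$ from the process
(\ref{process}). To obtain one, it is not enough to insert the Standard
Model charge radius. In a gauge invariant theory the LIV terms generate a
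further amplitude of unknown size and sign, which might cancel it. We
compute this amplitude in Section 2, and in Section 3 we derive a lower
bound on the rate which holds whatever its value. Section 4 contains the
application to KM3-230213A.

\section{Lorentz Invariance Violation in the electroweak sector}

\subsection{The effective Lagrangian}

We require gauge and CPT invariance, renormalisability, and rotation symmetry
in a preferred frame, which moves slowly with respect to the Earth. Then
there is one LIV term for each factor of $U(1)_{Y} \times SU(2)$
\cite{ColGla},
\be \label{Leff}
{\cal L}_{\rm eff} = {\cal L}_{\rm SM} + \kappa_{B} \, \vec B_{Y}^{\, 2}
+ \kappa_{W} \sum_{a=1}^{3} \vec B_{a}^{\, 2} \ ,
\ee
where $\vec B_{Y}$ and $\vec B_{a}$ are the magnetic field strengths. We
treat these terms as a perturbation, $|\kappa_{B,W}| E^{2} \ll m_{Z}^{2}$,
which means $|\kappa_{B,W}| \ll 10^{-13}$ at $220~{\rm PeV}$.

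In accordance with eq.\ (\ref{kappadef}) the leptons have their standard
kinetic terms. In particular the three neutrinos have the same renormalised
MAV, so that their oscillation is governed by the masses. In Subsection 4.4
we examine what remains without this property. Recall that $SU(2)$ gauge
invariance gives a neutrino and its left-handed charged partner the same
kinetic term, so a bound for the former carries over to the latter.

\subsection{Photon-$Z$ mixing}

Let $s$ and $c$ be the sine and cosine of the weak mixing angle,
$s^{2} \simeq 0.231$. We insert $\vec B_{Y} = c \vec B_{A} - s \vec B_{Z}$
and $\vec B_{3} = s \vec B_{A} + c \vec B_{Z}$, and we define
\be
\kappa = c^{2} \kappa_{B} + s^{2} \kappa_{W} \ , \quad
\kappa_{Z} = s^{2} \kappa_{B} + c^{2} \kappa_{W} \ , \quad
\chi = s c \, (\kappa_{W} - \kappa_{B}) \ .
\ee
Transverse waves of frequency $\omega$ and momentum $k = |\vec k|$ obey
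\be
(\omega^{2} - k^{2}) \begin{pmatrix} A \\ Z \end{pmatrix} =
\begin{pmatrix} - 2 \kappa k^{2} & - 2 \chi k^{2} \\
- 2 \chi k^{2} & m_{Z}^{2} - 2 \kappa_{Z} k^{2} \end{pmatrix}
\begin{pmatrix} A \\ Z \end{pmatrix} \ .
\ee
The light eigenmode is the physical photon. It has
\be \label{Qdef}
Q^{2} := k^{2} - \omega^{2} \simeq 2 \kappa k^{2}
+ \frac{4 \chi^{2} k^{4}}{m_{Z}^{2}} \ , \qquad
\frac{Z}{A} \simeq \frac{2 \chi k^{2}}{m_{Z}^{2}} \ .
\ee
The $Z$ field couples to the current $\bar \nu \gamma^{\mu} P_{L} \nu$ with
strength $e/(2sc)$, where $P_{L} = (1 - \gamma_{5})/2$. Hence the physical
photon couples to this current {\em on tree level,} with the flavour
independent strength
\be \label{gmix}
g_{\rm mix} = e \, (\kappa_{W} - \kappa_{B}) \, \frac{k^{2}}{m_{Z}^{2}} \ .
\ee

The second term in $Q^{2}$ is positive, and our lower bounds on the rate will
be increasing functions of $Q^{2}$. We may therefore drop this term, except
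in Subsection 4.3, where we make use of it.

\section{Vacuum \v Cerenkov radiation of neutrinos}

\subsection{Kinematics and emission rate}

A neutrino of 4-momentum $p$ and energy $E$ emits a photon of 4-momentum
$q = (\omega, \vec k)$, with $k = xE$ and $q^{2} = - Q^{2}$. We will find $Q$
in the MeV range, so neutrino masses are negligible in the kinematics, and
$Q \ll k$. For $p' = p - q$ the condition $p'^{2} = 0$ gives
$p \cdot p' = Q^{2}/2$. It also fixes the component of $\vec p$ along
$\vec k$ as $p_{\parallel} = (E \omega + Q^{2}/2)/k$. With
$\omega \simeq k - Q^{2}/(2k)$ the transverse component follows,
\be
p_{\perp}^{2} = E^{2} - p_{\parallel}^{2} \simeq Q^{2} \, \frac{1-x}{x^{2}} \ .
\ee
Thus the whole range $0 < x < 1$ is open if $Q^{2} > 0$.

Consider an amplitude $g \, T$, where
$T = \bar u(p') \gamma^{\mu} P_{L} u(p) \, \epsilon^{*}_{\mu}$. Summation
over the two transverse polarisations yields
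\be \label{spinsum}
\sum_{\rm pol} |T|^{2} = 4 p_{\perp}^{2} + 4 \, p \cdot p'
= 2 Q^{2} \, \frac{1 + (1-x)^{2}}{x^{2}} \ .
\ee
For any amplitude ${\cal M}$, the angular integral in the two-body phase
space removes the $\delta$-function,
\be \label{phasespace}
\Gamma = \frac{1}{2E} \int \frac{d^{3}k}{(2\pi)^{3} \, 2 \omega} \,
2 \pi \, \delta (p'^{2}) \sum_{\rm pol} |{\cal M}|^{2}
= \frac{1}{16 \pi E} \int_{0}^{1} dx \sum_{\rm pol} |{\cal M}|^{2} \ .
\ee
So for ${\cal M} = g \, T$ we have
\be \label{dGdx}
\frac{d \Gamma}{dx} = \frac{g^{2} Q^{2}}{8 \pi E} \,
\frac{1 + (1-x)^{2}}{x^{2}} \ .
\ee
As a check, $g = e$ and $Q^{2} = 2 \kappa k^{2}$ reproduce the massless limit
of the known rate for a charged fermion, eq.\ (5) of Ref.\ \cite{DNR23}.

\subsection{The flavour dependence of the amplitude}

The lepton flavours $\ell = e, \mu, \tau$ differ only by the masses
$m_{\ell}$. Up to terms suppressed by $m_{\ell}^{2}/m_{W}^{2}$, the
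dependence of the 1-loop amplitude on $m_{\ell}$ is captured by Fermi's
theory. There the neutral current treats all neutrino flavours alike. After
a Fierz transformation the charged current contributes
\be
{\cal L}_{\rm CC} = - 2 \sqrt{2} \, G_{F} \sum_{\ell}
(\bar \nu_{\ell} \gamma^{\mu} P_{L} \nu_{\ell})
(\bar \ell \gamma_{\mu} P_{L} \ell) + \dots \ ,
\ee
where the omitted terms involve two different charged fermions and cannot
close on a photon.

We now close the line of the lepton $\ell$ and attach the photon. This loop
contains only fermion propagators, so it is Lorentz invariant; the LIV enters
through $q^{2} \neq 0$. Its axial part vanishes, since no pseudo-tensor of
rank 2 can be built from a single momentum. Its vector part is the QED vacuum
polarisation \cite{PS}, with one factor $e$ replaced by $\sqrt{2} G_{F}$.
Using $q \cdot \epsilon = 0$, and dropping an overall phase, the full
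amplitude for $\nu_{\ell} \to \nu_{\ell} + \gamma$ takes the form
\be \label{amp}
{\cal M}_{\ell} = {\cal M}_{0} + L_{\ell} \, g_{0} \, T \ , \qquad
g_{0} = \frac{\sqrt{2} \, G_{F} \, e \, Q^{2}}{12 \pi^{2}} \ ,
\ee
\be \label{Ldef}
L_{\ell} = \int_{0}^{1} dz \ 6 z (1-z) \,
\ln \frac{m_{W}^{2}}{m_{\ell}^{2} + z(1-z) Q^{2}} \ .
\ee
For $Q \ll m_{\ell}$ this matches the logarithm in the Standard Model charge
radius \cite{radius}.

The term ${\cal M}_{0}$ collects everything else: the mixing (\ref{gmix}),
the $W$ loops with and without LIV insertions, and the neutral current loops
of leptons and hadrons. It may depend on $x$, $E$ and the photon
polarisation in any way. We will only use that {\em it is the same for the
three flavours.}\footnote{Higher orders modify either term in eq.\
(\ref{amp}) by a relative amount $O(\alpha)$, up to logarithms. The flavour
dependent correction to ${\cal M}_{0}$ could compete with the second term only
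if ${\cal M}_{0}$ is far larger than that term. In this case the rate is far
above the bound to be derived.}

As a unit we introduce the rate $\Gamma_{0}$ for the amplitude $g_{0} T$. We
insert $g_{0}^{2} = \alpha G_{F}^{2} Q^{4}/(18 \pi^{3})$ and
$Q^{2} = 2 \kappa x^{2} E^{2}$ into eq.\ (\ref{dGdx}),
\be \label{Gamma0}
\Gamma_{0} = \frac{\alpha G_{F}^{2} \kappa^{3} E^{5}}{18 \pi^{4}}
\int_{0}^{1} dx \, x^{4} \, [ 1 + (1-x)^{2} ]
= \frac{11}{945 \, \pi^{4}} \, \alpha G_{F}^{2} \, \kappa^{3} E^{5} \ .
\ee
The integral equals $22/105$, and more than $95 \, \%$ of it comes from
$x > 1/2$. So a single emission usually removes most of the neutrino energy.

The mixing term has the same $x$-dependence as $g_{0}$,
\be \label{ratio}
\frac{g_{\rm mix}}{g_{0}} = \frac{6 \pi^{2}}{\sqrt{2} \, G_{F} m_{Z}^{2}} \ r
\simeq 432 \, r \ , \qquad r := \frac{\kappa_{W} - \kappa_{B}}{\kappa} \ .
\ee
It dominates for $r = O(1)$. If $|r|$ is a few percent or less, it is
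comparable to the loops, and a cancellation is possible for one flavour.

\subsection{A lower bound on the rate}

Let $\Gamma_{\ell}$ be the rate for the amplitude ${\cal M}_{\ell}$. The mass
eigenstate $\nu_{i}$ has flavour weights $w_{\ell} = |U_{\ell i}|^{2}$, where
$U$ is the lepton mixing matrix. Summed over the final neutrino states, its
rate is $\Gamma_{i} = \sum_{\ell} w_{\ell} \Gamma_{\ell}$. With
$\bar L = \sum_{\ell} w_{\ell} L_{\ell}$ we have, for each $x$ and each
polarisation,
\be \label{variance}
\sum_{\ell} w_{\ell} \, |{\cal M}_{\ell}|^{2}
= | {\cal M}_{0} + \bar L \, g_{0} T |^{2} + V \, |g_{0} T|^{2}
\ \geq \ V \, |g_{0} T|^{2} \ ,
\ee
\be
V = \sum_{\ell} w_{\ell} \, (L_{\ell} - \bar L)^{2}
= \sum_{\ell < \ell'} w_{\ell} w_{\ell'} \, (L_{\ell} - L_{\ell'})^{2} \ .
\ee
The unknown term ${\cal M}_{0}$ has dropped out. The variance $V$ involves
only $Q$, the lepton masses and the mixing matrix. We bound it in two steps.

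\begin{itemize}

\item {\underline{Lepton masses}} : For $m_{\ell} < m_{\ell'}$ the function
$\ln [ (m_{\ell'}^{2} + t)/(m_{\ell}^{2} + t) ]$ is convex and decreasing in
$t \geq 0$. The weight $6z(1-z)$ in eq.\ (\ref{Ldef}) is normalised, and the
corresponding mean of $z(1-z)$ is $1/5$. Jensen's inequality gives
\be \label{lambda}
L_{\ell} - L_{\ell'} \ \geq \ \lambda_{\ell \ell'} :=
\ln \frac{m_{\ell'}^{2} + Q^{2}/5}{m_{\ell}^{2} + Q^{2}/5}
= \int_{m_{\ell}^{2}}^{m_{\ell'}^{2}} \frac{dy}{y + Q^{2}/5} \ .
\ee
Both $\lambda_{e \mu}$ and $\lambda_{\mu \tau}$ exceed $5.5$ for
$Q \leq 15~{\rm MeV}$, and $2.9$ for $Q \leq 55~{\rm MeV}$. Moreover
$\lambda_{e \tau} = \lambda_{e \mu} + \lambda_{\mu \tau}$. Therefore
\be
V \geq V_{\lambda} := \sum_{\ell < \ell'} w_{\ell} w_{\ell'}
\lambda_{\ell \ell'}^{2} \geq S \cdot
{\rm min} (\lambda_{e \mu}^{2}, \lambda_{\mu \tau}^{2}) \ ,
\ee
where $S = w_{e} w_{\mu} + w_{\mu} w_{\tau} + 4 w_{e} w_{\tau}$.

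\item {\underline{Mixing matrix}} : Since the weights add up to 1,
\be
S = w_{\mu} (1 - w_{\mu}) + 4 w_{e} w_{\tau}
\ \geq \ w_{e} (1 - w_{e}) + 3 w_{e} w_{\tau} \ .
\ee
We use the last expression for $\nu_{1}$ and $\nu_{2}$, and the middle one for
$\nu_{3}$. The following ranges contain the $3 \sigma$ ranges of the global
fit in Ref.\ \cite{NuFit}.
\begin{center}
\begin{tabular}{c|l|l}
state & flavour weights & result \\ \hline
$\nu_{1}$ & $0.63 \leq w_{e} \leq 0.72$, \ $w_{\tau} \geq 0.05$
& $S \geq 0.29$ \\
$\nu_{2}$ & $0.26 \leq w_{e} \leq 0.35$, \ $w_{\tau} \geq 0.20$
& $S \geq 0.34$ \\
$\nu_{3}$ & $0.40 \leq w_{\mu} \leq 0.60$, \ $w_{e} \geq 0.02$, \
$w_{\tau} \geq 0.38$ & $S \geq 0.2704$
\end{tabular}
\end{center}

\end{itemize}

For all three mass eigenstates we conclude
\be \label{Vbound}
V_{\lambda} \geq 8.17 \quad (Q \leq 15~{\rm MeV}) \ , \qquad
V_{\lambda} \geq 2 \quad (Q \leq 55~{\rm MeV}) \ .
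\ee
Eqs.\ (\ref{spinsum}), (\ref{phasespace}) and (\ref{variance}) now yield
\be \label{master}
\Gamma_{i} \ \geq \ \frac{\alpha G_{F}^{2}}{144 \, \pi^{4} E}
\int_{0}^{1} dx \, \frac{1 + (1-x)^{2}}{x^{2}} \ Q^{6} \, V_{\lambda}(Q^{2}) \ .
\ee
The integral representation (\ref{lambda}) shows that
$Q^{2} \lambda_{\ell \ell'}$ increases with $Q^{2}$, hence so does
$Q^{4} V_{\lambda}$. Thus the right-hand side of inequality (\ref{master})
{\em increases with $\kappa$,} and it grows at least linearly with $E$. For
$\sqrt{2 \kappa} \, E \leq 15~{\rm MeV}$ we arrive at
\be \label{floor}
\boxed{ \ \Gamma_{i} > 8 \, \Gamma_{0} = \frac{88}{945 \, \pi^{4}} \,
\alpha G_{F}^{2} \, \kappa^{3} E^{5} \qquad
(i = 1,2,3 ; \ {\rm any}~r) \ }
\ee
The same holds for anti-neutrinos.

\section{Application to the event KM3-230213A}

\subsection{The general bound}

We adopt the criterion of the KM3NeT analysis \cite{KM3LIV}: at the measured
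energy, the path length $D$ must not exceed ten decay lengths,
\be \label{criterion}
\Gamma D \leq 10 \ .
\ee
That work uses $D = 1~{\rm Mpc}$ for an extragalactic source, and
$D = 4 \cdot 10^{20}~{\rm m} \simeq 13~{\rm kpc}$ as a galactic fallback.

With $G_{F} = 1.166 \cdot 10^{-5}~{\rm GeV}^{-2}$ and
$1~{\rm Mpc} = 1.564 \cdot 10^{38}~{\rm GeV}^{-1}$, eq.\ (\ref{Gamma0})
becomes
\be \label{numbers}
\Gamma_{0} D = 9.56 \cdot 10^{63} \ \kappa^{3} \,
\Big( \frac{E}{220~{\rm PeV}} \Big)^{5} \, \frac{D}{1~{\rm Mpc}} \ .
\ee
Let $\kappa_{*}$ be the solution of $8 \Gamma_{0} D = 10$. For
$E \leq 220~{\rm PeV}$ and $D \geq 13~{\rm kpc}$ it obeys
$\sqrt{2 \kappa_{*}} \, E < 15~{\rm MeV}$, so inequality (\ref{floor})
applies at $\kappa_{*}$. By monotonicity, every mass eigenstate violates the
criterion (\ref{criterion}) for all $\kappa \geq \kappa_{*}$. In Appendix A we
confirm this for the exact propagation modes, throughout the range left
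open by eq.\ (\ref{status}). Hence
\be \label{main}
\boxed{ \ \kappa < \kappa_{*} = 5.1 \cdot 10^{-22} \,
\Big( \frac{220~{\rm PeV}}{E} \Big)^{5/3}
\Big( \frac{1~{\rm Mpc}}{D} \Big)^{1/3} \ }
\ee

\begin{table}[h!]
\begin{center}
\begin{tabular}{l|ccc}
$E$ & $D = 13$ kpc & $D = 1$ Mpc & $D = 1$ Gpc \\ \hline
220 PeV (median) & $2.2 \cdot 10^{-21}$ & $\mathbf{5.1 \cdot 10^{-22}}$
& $5.1 \cdot 10^{-23}$ \\
110 PeV ($68 \, \%$) & $6.9 \cdot 10^{-21}$ & $1.7 \cdot 10^{-21}$
& $1.7 \cdot 10^{-22}$ \\
72 PeV ($90 \, \%$) & $1.4 \cdot 10^{-20}$ & $3.3 \cdot 10^{-21}$
& $3.3 \cdot 10^{-22}$ \\
35 PeV (muon, $90 \, \%$) & $4.7 \cdot 10^{-20}$ & $1.1 \cdot 10^{-20}$
& $1.1 \cdot 10^{-21}$
\end{tabular}
\end{center}
\caption{\it The upper bound $\kappa_{*}$ (rounded up), for the median neutrino
energy and for the lower ends of the intervals in Ref.\ \cite{KM3}. We ignore
the redshift, which would strengthen the last column.}
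\label{tab}
\end{table}

At the reference values, this is about 60 times below the air shower bound
(\ref{status}), and 10 times below the flare estimate of Ref.\ \cite{Stecker}.
Table \ref{tab} shows other choices. All its entries improve on eq.\
(\ref{status}), except for the one which combines a galactic source with the
lowest muon energy.

\subsection{LIV in the hypercharge field}

Inequality (\ref{main}) covers the least favourable value of $r$. For
$|r| = O(1)$ or larger the tree level dominates, and eq.\ (\ref{ratio}) gives
$\Gamma \simeq (432 \, r)^{2} \, \Gamma_{0}$ for {\em any} neutrino state.

The simplest example keeps only the term for the Abelian factor of the gauge
group, as in Subsection 2.4 of Ref.\ \cite{Biet}. Then $\kappa_{W} = 0$ at the
weak scale, $r = -1/c^{2}$ and $432 \, |r| \simeq 560$. The loop terms are a
small correction; the largest logarithm is $L_{e} \approx 23$. We allow
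$10 \, \%$ for them and use $\Gamma \geq 500^{2} \, \Gamma_{0}$. Eq.\
(\ref{numbers}) then leads to
\be \label{hyper}
\boxed{ \ \kappa < 1.7 \cdot 10^{-23} \,
\Big( \frac{220~{\rm PeV}}{E} \Big)^{5/3}
\Big( \frac{1~{\rm Mpc}}{D} \Big)^{1/3} \ }
\ee
This bound holds whenever $|r| \geq 1/c^{2}$, which includes the pure $SU(2)$
term ($r = 1/s^{2}$). It divides each entry of Table \ref{tab} by 31. At the
reference values it lies three orders of magnitude below eq.\ (\ref{status}).
It is also below the figure $5 \cdot 10^{-23}$ that protons of
$10^{20}~{\rm eV}$ would provide.

\subsection{A two-sided bound on the mixing parameter}

So far we needed $\kappa > 0$. However, the second term in $Q^{2}$, eq.\
(\ref{Qdef}), slows down energetic photons for either sign of $\kappa$ and
$\chi$.

Photons above $k_{0} = 3~{\rm PeV}$ reach us from Cygnus X-3 \cite{CygX3}. So
the decay $\gamma \to e^{+} + e^{-}$ is closed at this momentum,
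$Q^{2}(k_{0}) \geq - 4 m_{e}^{2}$. Eliminating $\kappa$ we obtain
\be
\frac{Q^{2}(k)}{k^{2}} \geq \frac{4 m_{e}^{2}}{k_{0}^{2}} \,
\Big[ \frac{\chi^{2}}{\chi_{0}^{2}}
\Big( x^{2} - \frac{k_{0}^{2}}{E^{2}} \Big) - 1 \Big] \ , \qquad
\chi_{0} := \frac{m_{e} m_{Z}}{k_{0} E} \simeq 7.06 \cdot 10^{-17} \ ,
\ee
at $E = 220~{\rm PeV}$. Assume $|\chi| \geq 1.5 \, \chi_{0}$. For $x \geq 0.8$
the square bracket exceeds $0.43$, so that
$Q^{2}/x^{2} > 2.4 \cdot 10^{-3}~{\rm GeV}^{2}$, while
$|g_{\rm mix}| > 2.8 \cdot 10^{-4}$. Integrating eq.\ (\ref{dGdx}) over this
range of $x$ gives $\Gamma > 6.8 \cdot 10^{-21}~{\rm GeV}$. This is a decay
length below $30~{\rm km}$, which rules out any cosmic origin. Therefore
$|\chi| < 1.5 \, \chi_{0}$, or
\be \label{twosided}
| \kappa_{W} - \kappa_{B} | < 2.6 \cdot 10^{-16} \ ,
\ee
independently of the distance to the source. For comparison, the absence of
$\gamma \to W^{+} + W^{-}$ \cite{Altschul} at the same $k_{0}$ gives the
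one-sided bound $\kappa_{W} - \kappa < 2 m_{W}^{2}/k_{0}^{2} \approx 10^{-9}$.

\subsection{Comments on the assumptions}

\begin{itemize}

\item Our bounds rest on a single event with an unidentified source. Like
those of Ref.\ \cite{KM3LIV}, they are conditional on $E$ and $D$, and they
do not carry a confidence level of their own. The number 10 in the criterion
(\ref{criterion}) enters only through its cube root.

\item We take the energy reconstruction from Ref.\ \cite{KM3}. A muon of
$120~{\rm PeV}$ is below its own \v Cerenkov threshold in the whole range
(\ref{status}). At $\kappa = 5 \cdot 10^{-22}$ it has
$2 \kappa E_{\mu}^{2}/m_{\mu}^{2} \approx 10^{-3}$.

\item Inequality (\ref{main}) uses the equality of the three neutrino MAVs.
This is part of the definition (\ref{kappadef}), but it is a strong condition.
MAV differences around $\Delta m^{2}/(2E^{2}) \sim 10^{-38}$ would already
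alter the propagation modes, and radiative corrections generate larger ones
unless they are cancelled by counter-terms.

Without this condition, each mode still decays at least with the rate
${\rm min}_{\ell} \, \Gamma_{\ell}$ (as long as the MAV differences are small
compared to $\kappa$). So the bounds (\ref{hyper}) and (\ref{twosided}) are
unaffected. At fixed $\kappa$ the amplitude is linear in $r$, with the slope
given by eq.\ (\ref{ratio}). Hence
$\Gamma_{\ell} \geq 432^{2} (r - r_{\ell})^{2} \, \Gamma_{0}$, where
$r_{\ell}$ is the value that minimises $\Gamma_{\ell}$. Consequently the bound
(\ref{main}) persists as well, unless $|r - r_{\ell}| < \sqrt{8}/432 \simeq
0.007$ for some flavour. These three windows lie near $r = 0$. We make no
claim for models which have {\em both} flavour dependent neutrino MAVs and a
value of $r$ in one of these windows.

\end{itemize}

\section{Conclusions}

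A charged particle can only test $\kappa$ down to $m^{2}/(2E^{2})$. For a
neutrino this threshold is irrelevant, and the sensitivity is limited by the
emission rate instead. That rate depends on the way the LIV is embedded in the
electroweak theory. We have shown that it nevertheless has a calculable lower
bound, because the three flavours radiate with different amplitudes and each
mass eigenstate contains at least two of them with sizable weight.

With the reference values of the KM3NeT Collaboration, this tightens the upper
bound in isotropic modified Maxwell theory from $3 \cdot 10^{-20}$ to
$5.1 \cdot 10^{-22}$. If the LIV is confined to one factor of the electroweak
gauge group, the bound is $1.7 \cdot 10^{-23}$. The lower bound on $\kappa$
in eq.\ (\ref{status}) is not improved.

These limits scale as $E^{-5/3} D^{-1/3}$. Locating the source of
KM3-230213A at $1~{\rm Gpc}$ would gain another factor of 10, and so would the
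detection of an extragalactic neutrino of $1~{\rm EeV}$.

\appendix

\section{Neutrino propagation with radiation loss}

\subsection{Oscillation and damping}

Strong flavour dependent damping could turn the propagation modes away from the
mass eigenstates, towards a flavour which hardly radiates. Here we exclude this
for $E \leq 220~{\rm PeV}$, $D \geq 13~{\rm kpc}$ and
$\kappa_{*} \leq \kappa \leq 3 \cdot 10^{-20}$. In this range
\be
Q < 55~{\rm MeV} \ , \quad \Gamma_{0} < 1.7 \cdot 10^{-33}~{\rm GeV} \ , \quad
10/D < 5 \cdot 10^{-36}~{\rm GeV} \ .
\ee

Until it radiates, the neutrino evolves with the matrix $H - {\rm i} G/2$, where
\be
H = \frac{1}{2E} \, U \, {\rm diag} (m_{1}^{2}, m_{2}^{2}, m_{3}^{2}) \,
U^{\dagger} \ , \qquad
G = {\rm diag} (\Gamma_{e}, \Gamma_{\mu}, \Gamma_{\tau}) \ .
\ee
Since $\Delta m_{21}^{2} > 6.9 \cdot 10^{-5}~{\rm eV}^{2}$ \cite{NuFit}, the
eigenvalues of $H$ are separated by more than
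$\Delta := 1.5 \cdot 10^{-31}~{\rm GeV}$.

Let $\psi$ be a normalised eigenvector with eigenvalue $h - {\rm i} \gamma/2$.
Its decay rate is $\gamma = \psi^{\dagger} G \psi$. From
$(H - h) \psi = \frac{\rm i}{2} (G - \gamma) \psi$ we infer
\be
\Vert (H - h) \psi \Vert^{2} = \frac{1}{4}
( \psi^{\dagger} G^{2} \psi - \gamma^{2} )
\leq \frac{1}{4} \Vert G \Vert \, \gamma \ .
\ee
Let $\nu_{i}$ be the mass eigenstate whose eigenvalue is closest to $h$, and
$\sigma$ the norm of the part of $\psi$ orthogonal to $\nu_{i}$. The other two
eigenvalues differ from $h$ by at least $\Delta/2$, hence
$\sigma^{2} \leq \Vert G \Vert \gamma / \Delta^{2}$. The triangle inequality gives
$\sqrt{\gamma} = \Vert G^{1/2} \psi \Vert \geq
\sqrt{(1 - \sigma^{2}) \Gamma_{i}} - \sigma \sqrt{\Vert G \Vert}$, and therefore
\be \label{damp}
\gamma \geq \frac{(1 - \sigma^{2}) \, \Gamma_{i}}
{(1 + \Vert G \Vert / \Delta )^{2}} \ .
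\ee

Now suppose that $\gamma \leq 10/D$. Then some flavour has
$\Gamma_{\ell} \leq \gamma \leq 8 \Gamma_{0}$. The amplitudes of two flavours
differ by $(L_{\ell} - L_{\ell'}) g_{0} T$, with
$|L_{\ell} - L_{\ell'}| \leq \ln (m_{\tau}^{2}/m_{e}^{2}) < 16.4$. Thus
$\Vert G \Vert \leq (\sqrt{8} + 16.4)^{2} \, \Gamma_{0} < 400 \, \Gamma_{0}$,
and $\sigma^{2} < 2 \cdot 10^{-4}$. We distinguish two cases.
\begin{itemize}
\item $400 \, \Gamma_{0} \leq \Delta/100$ : By eq.\ (\ref{Vbound}) and
monotonicity, $\Gamma_{i} \geq 8.17 \, \Gamma_{0}(\kappa_{*})$. Inequality
(\ref{damp}) yields $\gamma > 8 \, \Gamma_{0}(\kappa_{*}) = 10/D$.
\item $400 \, \Gamma_{0} > \Delta/100$ : We use $\Gamma_{i} \geq 2 \Gamma_{0}$.
On the interval $\Gamma_{0} = (3.75 \cdot 10^{-36} \dots 1.7 \cdot
10^{-33})~{\rm GeV}$, the function
$2 \Gamma_{0}/(1 + 400 \, \Gamma_{0}/\Delta)^{2}$ takes its minimum at an
end-point. This yields $\gamma > 7 \cdot 10^{-36}~{\rm GeV} > 10/D$.
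\end{itemize}
Both cases contradict the supposition, so no propagation mode satisfies the
criterion (\ref{criterion}).

\subsection{Higher energy at the source}

One may ask if the neutrino could have started at a much higher energy and
cascaded down to $E$. We describe the cascade as a sequence of independent
emissions, and we call an emission hard if $x > 1/2$. Assume that at any energy
$E' \geq E$ the rate of hard emissions is at least $\Gamma_{h} E'/E$. The lower
bound (\ref{master}), restricted to $x > 1/2$, grows in this way, and so does the
tree level rate.

A hard emission takes the neutrino out of the energy interval
$[2^{j} E, 2^{j+1} E)$ for good. The time spent in this interval is thus dominated
by an exponential random variable $t_{j}$ with rate $2^{j} \Gamma_{h}$, and the
$t_{j}$ can be taken as independent. For any initial energy, the probability to
arrive with at least the energy $E$ obeys
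\be
P \leq {\rm Prob} \Big( \sum_{j \geq 0} t_{j} > D \Big)
\leq e^{- \Gamma_{h} D} \prod_{j \geq 1}
\big\langle e^{\Gamma_{h} t_{j}} \big\rangle
= e^{- \Gamma_{h} D} \prod_{j \geq 1} \frac{1}{1 - 2^{-j}}
< 3.5 \, e^{- \Gamma_{h} D} \ .
\ee
At $\kappa = \kappa_{*}$ we have $\Gamma_{h} D > 9.5$, so that
$P < 3 \cdot 10^{-4}$. Hence the suppression behind the criterion
(\ref{criterion}) is not undone by a more energetic source.

\section{Table of short-hand notations}

\begin{tabbing}
..................\= \kill
{\bf C.L.} \> Confidence Level \\
{\bf CPT} \> Product of charge conjugation, parity and time reversal \\
{\bf LIV} \> Lorentz Invariance Violation \\
{\bf MAV} \> Maximal Attainable Velocity, see Subsection 1.1 \\
{\bf QED} \> Quantum Electrodynamics \\
{\bf SM} \> Standard Model
\end{tabbing}

\end{document}
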